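# Convergence and divergence of the entropy multiparticle-correlation expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the multiparticle-correlation expansion of the entropy is the Taylor series of the entropy of a randomly diluted configuration, and use this fact to study the thermodynamic limit. For a low-density mixture of any number of species, spherical or not, we prove that the series converges to the entropy, with an explicit bound on the truncation error. We also prove that each canonical term has the same limit as its grand-canonical counterpart. For hard rods on a line we settle the question at every density. The series converges if and only if the packing fraction is below a threshold $\rho_c\simeq0.839$, which solves an explicit equation. Above it the terms alternate in sign and grow exponentially, although there is no phase transition. An Euler transformation of the series recovers the exact entropy at all densities below close packing.

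## 1. Introduction

The entropy of a liquid is often estimated from its structure by means of the multiparticle-correlation expansion (MPCE). This is a series $S_1+S_2+\cdots$ whose $n$-th term is an integral over the distribution functions (DFs) of up to $n$ particles. It was obtained by H. S. Green for a closed system [1] and by Nettleton and M. S. Green for an open one [2]; further formal treatments are in [3]. Baranyai and Evans saw that sum rules bring the two series to a common form [4]. What remains of the entropy after two terms, the residual multiparticle entropy (RMPE), underlies the ordering criterion of Giaquinta and Giunta [5], which has also been examined for hard rods [6]. The RMPE is customarily read as the sum $S_3+S_4+\cdots$.

Prestipino and Giaquinta [7] derived the canonical MPCE of a binary mixture to all orders. Their formula is an identity for finitely many particles. It does not bound the terms, nor tell whether the series survives the thermodynamic limit. Its ensemble invariance was checked at low orders and assumed in order to fix the constants at higher orders (see also [8]). The closest rigorous results are those of Frommer [9] and of Frommer, Kuna and Tsagkarogiannis [10]. They proved that the Nettleton–Green expansions of the chemical potential and of the pair potential converge when correlations are weak. The entropy requires control of all orders at once, and we know of no earlier theorem on the convergence or divergence of its expansion for a bulk continuum fluid.

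In this paper we prove theorems of both kinds. Section 2 introduces a generating function and establishes the constants inferred in [7], for any mixture. Section 3 proves convergence and term-by-term equivalence of ensembles at low density. Section 4 finds the exact range of convergence for hard rods. The longer estimates are in two appendices.

## 2. Finite mixtures

Let $x$ denote the position of a particle in a $d$-dimensional cube of volume $V$, together with its species $a$ and its orientation. There are finitely many species, and $\int dx$ includes a sum over them and a normalized average over orientations. For a function of finite configurations we write

$$\int\mathcal D\eta\,F(\eta)=\sum_{n\ge0}\frac1{n!}\int dx_1\cdots dx_n\,F(\{x_1,\dots,x_n\}).$$

We set $k_B=1$ and omit the kinetic entropy. A state with probability density $j$ has entropy and DFs

$$S=-\int\mathcal D\eta\,j(\eta)\ln j(\eta),\qquad \rho(\eta)=\int\mathcal DY\,j(\eta\cup Y).\tag{2.1}$$

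We assume that, for some $c$ which may depend on the size of the system,

$$\rho(\eta)\le c^{|\eta|},\qquad\int dy\,\rho(\eta\cup\{y\})\le c\,\rho(\eta).\tag{2.2}$$

This holds for every closed system with energy bounded below, and for the open systems of sections 3 and 4. Configurations with $\rho(\eta)=0$ are omitted throughout.

With $\rho_i=\rho(\{x_i\})$ and $g$ the reduced DFs, the MPCE begins with

$$\begin{aligned}
S_1&=\int\rho_1(1-\ln\rho_1),\qquad S_2=-\frac12\int\rho_1\rho_2\,(g_{12}\ln g_{12}-g_{12}+1),\\
S_3&=-\frac16\int\rho_1\rho_2\rho_3\Big(g_{123}\ln\frac{g_{123}}{g_{12}g_{13}g_{23}}-g_{123}+3g_{12}g_{13}-3g_{12}+1\Big).
\end{aligned}\tag{2.3}$$

To generate all the terms, keep each particle independently with probability $t$. This standard operation, called thinning [11], multiplies $\rho(\eta)$ by $t^{|\eta|}$ and leaves every $g$ unchanged. The retained particles have probability density

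$$j_t(\eta)=t^{|\eta|}\int\mathcal DY\,(1-t)^{|Y|}j(\eta\cup Y)=t^{|\eta|}\int\mathcal DY\,(-t)^{|Y|}\rho(\eta\cup Y).\tag{2.4}$$

Write their entropy as $-t\langle N\rangle\ln t+\Sigma(t)$, so that $\Sigma(1)=S$.

By (2.2), the last integral in (2.4), divided by $\rho(\eta)$, differs from 1 by at most $e^{c|t|}-1$. For small $t$, uniformly in $\eta$, we therefore have the cumulant expansion

$$\ln j_t(\eta)=|\eta|\ln t+\int\mathcal DY\,(-t)^{|Y|}\kappa(\eta;Y).$$

Here $\kappa(\eta;\emptyset)=\ln\rho(\eta)$. For $Y\ne\emptyset$, $\kappa$ is the truncated DF conditional on $\eta$, a sum over the partitions $\pi$ of $Y$:

$$\kappa(\eta;Y)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{Y'\in\pi}\frac{\rho(\eta\cup Y')}{\rho(\eta)}.$$

Define $\Delta F(\xi)=\sum_{\eta\subset\xi}(-1)^{|\xi|-|\eta|}F(\eta)$. Möbius inversion gives $F(\eta)=\sum_{\xi\subset\eta}\Delta F(\xi)$, so averages in the thinned state are

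$$\langle F\rangle_t=\int\mathcal D\xi\,t^{|\xi|}\rho(\xi)\,\Delta F(\xi).\tag{2.5}$$

We apply this to $\ln j_t$. For small $|t|$ everything converges absolutely by (2.2), and

$$\Sigma(t)=\sum_{n\ge1}S_nt^n,\qquad S_n=-\frac1{n!}\int dx_1\cdots dx_n\sum_{\xi\sqcup Y=\{x_1,\dots,x_n\}}(-1)^{|Y|}\rho(\xi)\,\Delta\kappa(\xi;Y),\tag{2.6}$$

where $\Delta$ acts on the first argument.

Carried out formally at $t=1$, this is the construction of Nettleton and Green (see [10] for the functions $\Delta\kappa$). The coefficient $S_n$ collects their terms with $n$ density factors, and reduces to (2.3) for $n\le3$. Thus *the MPCE is the Taylor series of $\Sigma$ about $t=0$, evaluated at $t=1$.*

Now consider a closed mixture with $N_a$ particles of species $a$. We call the part of (2.6) with $Y\ne\emptyset$ the fluctuation integral.

**Statement I.** *For every $n\ge2$, the fluctuation integral over $n$ particles of species $a$ equals $-N_a/[n(n-1)]$. Every fluctuation integral involving more than one species vanishes.*

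To prove this, give each species its own probability $t_a$. If $\eta$ contains $m_a$ particles of species $a$, the first form of (2.4) reads

$$j_t(\eta)=\rho(\eta)\prod_at_a^{m_a}(1-t_a)^{N_a-m_a}.$$

Since $\langle m_a\rangle_t=t_aN_a$, the fluctuation integrals are generated by

$$-\sum_aN_a(1-t_a)\ln(1-t_a)=\sum_aN_a\Big[t_a-\sum_{n\ge2}\frac{t_a^n}{n(n-1)}\Big],\tag{2.7}$$

which is the claim.

To compare with [7], label the particles. For a set $A$ of labels, let $P_A$ be their joint density relative to the uniform distribution, and put $H(A)=-\langle\ln P_A\rangle$. The canonical MPCE of the excess entropy is

$$S^{\rm ex}=\sum_{n=1}^NT_n,\qquad T_n=\sum_{|A|=n}\Delta H(A).\tag{2.8}$$

For two species this is Eq. (3.14) of [7]. Since $\rho(\eta)=P_A\prod_aN_a!/[(N_a-m_a)!\,V^{m_a}]$, Statement I gives, for $2\le n\le\min_aN_a$,

$$T_n-S_n=\sum_a\bigg[\frac{N_a}{n(n-1)}+\binom{N_a}n\sum_{m=2}^n(-1)^{n-m}\binom nm\ln\frac{N_a!}{(N_a-m)!\,N_a^m}\bigg].\tag{2.9}$$

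The right side does not depend on the interaction, and it is $O(1)$ at fixed $n$ by Eqs. (A.5)–(A.7) of [7].

So far, ensemble invariance concerns only the form of the terms, because $S_n$ in (2.9) is computed with canonical DFs. We next show that the values agree as well.

## 3. Dilute mixtures

Let the energy $U$, in units of $k_BT$, be a sum of translation-invariant pair terms $v(x,y)\in(-\infty,+\infty]$. Put $v_\pm=\max(\pm v,0)$ and $\bar f=1-e^{-|v|}$. We assume

$$\sum_{x\in\xi}v_-(x,y)\le B\quad\text{for all $y$, whenever }U(\xi)<\infty,\qquad \mathcal V\equiv\sup_{x,a}\int_{\text{species }a}dy\,\bar f(x,y)<\infty.\tag{3.1}$$

This covers bounded hard bodies of any shape and all repulsions with $\mathcal V<\infty$, for which $B=0$. It also covers hard cores with bounded attractions of finite range.

For activities $z(x)=z_a$, put

$$\bar z=\sum_az_a,\qquad z^\xi=\prod_{x\in\xi}z(x),\qquad\alpha=\sup_x\int dy\,z(y)\bar f(x,y).$$

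The integrals defining $\mathcal V$ and $\alpha$ run over all space.

**Statement II.** *Suppose that, for some $R\ge1$,*

$$(1+R)\,\alpha\,\exp\big(1+\tfrac32B+Re^B\alpha\big)\le1.\tag{3.2}$$

*Then the grand-canonical limits $s=\lim S/V$ and $s_n=\lim S_n/V$ exist. Each $s_n$ is the absolutely convergent integral (2.6), taken with the bulk DFs and with one position held fixed. Moreover,*

$$s=\sum_{n\ge1}s_n,\qquad\sum_{n\ge3}R^n|s_n|\le\frac{\bar z}{2\alpha}.\tag{3.3}$$

The error made by stopping at order $M\ge2$ is thus at most $\bar zR^{-M-1}/(2\alpha)$, and $R$ can be taken of order $1/\alpha$. For the hard spheres and spherocylinders of [7], $\alpha=\max_a\sum_bz_b\mathcal V_{ab}$, where $\mathcal V_{ab}$ is the orientation-averaged excluded volume. The series then converges whenever $\alpha\le0.157$.

For the proof, put $e_\eta(y)=\prod_{x\in\eta}e^{-v(x,y)}$, and let $\Xi[z]$ be the grand partition function. Equation (2.4) becomes

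$$j_t(\eta)=t^{|\eta|}z^\eta e^{-U(\eta)}\,\frac{\Xi[(1-t)z\,e_\eta]}{\Xi[z]},\tag{3.4}$$

a formula familiar from the theory of partly pinned fluids [12].

We use the Mayer series $\ln\Xi[z]=\int\mathcal DY\,z^Y\varphi(Y)$, where $\varphi$ is the sum over connected graphs and $\varphi(\emptyset)=0$. By (3.1), $U(Y)\ge-B|Y|/2$. Under this condition the tree-graph inequality of Procacci and Yuhjtman [13] states that

$$|\varphi(Y)|\le e^{B|Y|/2}\sum_{\text{trees on }Y}\ \prod_{\text{edges}}\bar f.\tag{3.5}$$

As there are $k^{k-2}$ trees on $k$ points, the $k$-th Mayer term is bounded by $\bar zVe^{Bk/2}k^{k-2}\alpha^{k-1}/k!$. Since $e_\eta\le e^B$, condition (3.2) makes the Mayer series of both partition functions in (3.4) converge for $0\le t\le1$.

Now $\prod_{y\in Y}e_\eta(y)=\prod_{x\in\eta}e_Y(x)$, and $\Delta$ turns this product into $\prod_{x\in\xi}[e_Y(x)-1]$. Hence (2.5) gives

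$$\begin{aligned}\Sigma(t)={}&\ln\Xi[z]-t\sum_a\langle N_a\rangle\ln z_a+t^2\langle U\rangle\\&-\int\mathcal DY\!\int\mathcal D\xi\;(1-t)^{|Y|}t^{|\xi|}\,z^Y\varphi(Y)\,\rho(\xi)\prod_{x\in\xi}[e_Y(x)-1].\end{aligned}\tag{3.6}$$

This is valid on all of $[0,1]$ once the double integral is shown to converge absolutely.

Let $U_+$ be the sum of the pair terms $v_+$. From (3.1) and the identity $|e^{-v}-1|=e^{v_-}(1-e^{-|v|})$ we obtain

$$\rho(\xi)\le z^\xi e^{B|\xi|-U_+(\xi)},\qquad|e_Y(x)-1|\le e^{\sum_{y\in Y}v_-(x,y)}\sum_{y\in Y}\bar f(x,y).\tag{3.7}$$

If $\rho(\xi)>0$ and $|Y|=k$, the product over $x\in\xi$ of the exponentials in the second bound is at most $e^{Bk}$. Therefore

$$\int\mathcal D\xi\,R^{|\xi|}\rho(\xi)\prod_{x\in\xi}|e_Y(x)-1|\le\exp\big[k(B+Re^B\alpha)\big].$$

Introduce the submultiplicative norm $\|\sum_nc_nt^n\|=\sum_n|c_n|R^n$, for which $\|(1-t)^kt^m\|=(1+R)^kR^m$. Even with the norm taken inside the integrals, the second line of (3.6) is at most

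$$\frac{\bar zV}\alpha\sum_{k\ge1}\frac{k^{k-2}}{k!}\Big[(1+R)\alpha\,e^{3B/2+Re^B\alpha}\Big]^k\le\frac{\bar zV}\alpha\sum_{k\ge1}\frac{k^{k-2}e^{-k}}{k!}=\frac{\bar zV}{2\alpha}.\tag{3.8}$$

The first line of (3.6) is quadratic in $t$, so the finite-volume version of (3.3) follows.

It remains to let $V\to\infty$. The limit $t\to0$ of (3.4) gives

$$\rho(\eta)=z^\eta e^{-U(\eta)}\exp\int\mathcal DY\,z^Y\varphi(Y)\Big[\prod_{x\in\eta}e_Y(x)-1\Big].$$

By (3.5) and (3.7) the integral converges absolutely over all space. Hence $\rho(\eta)$ has a translation-invariant limit as the walls recede.

The majorant used in (3.8) is translation invariant and independent of the box. The energy integrand $\rho(\{x,y\})|v(x,y)|$ is at most a constant times $\bar f(x,y)$. Dominated convergence then shows that $\Sigma/V$ converges in the norm $\|\cdot\|$, which proves (3.3).

Finally, for $Y\neq\emptyset$, $\kappa(\eta;Y)$ is a truncated DF of the fluid with activity $ze_\eta$. Its Mayer series yields

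$$\Delta\kappa(\xi;Y)=\int\mathcal DY'\,z^{Y\cup Y'}\varphi(Y\cup Y')\prod_{x\in\xi}[e_{Y\cup Y'}(x)-1].\tag{3.9}$$

For $Y=\emptyset\ne\xi$ the same formula holds, apart from the one- and two-body terms $\ln z$ and $-v$. Summing $R^{|Y|}$ over the ways of splitting $k$ points into $Y$ and $Y'$ gives $(1+R)^k$. The majorant in (3.8) therefore also controls the integrand of (2.6), and the limit can be taken under that integral. This proves Statement II.

The corresponding result for the canonical series (2.8) is proved in appendix A.

**Statement III.** *(a) Let $R\ge1$, $\delta=N\mathcal V/V$ and $\Theta=(1+R)\exp(1+\frac32B+2Re^B\delta)$. If $3\Theta^2\delta\le1$, then for every size and composition of the closed mixture*

$$\sum_{n=3}^NR^n|T_n|\le N.\tag{3.10}$$

*(b) Fix sufficiently small activities. For each $V$, choose particle numbers whose grand-canonical probability is at least a fixed inverse power of $V$, for instance the most probable ones. Then $T_n/V\to s_n$ for every $n\ge2$.*

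## 4. Hard rods

One might expect the MPCE to converge as long as no phase transition intervenes. We now show that this is false.

Consider rods of unit length in a segment of length $L$, at activity $z=pe^p$. In the limit $L\to\infty$, $p$ is the reduced pressure, $\rho=p/(1+p)$ is the packing fraction, and the entropy per unit length is [14]

$$s=p-\rho\ln z=\rho\Big(1-\ln\frac\rho{1-\rho}\Big).\tag{4.1}$$

For $\operatorname{Re}u>0$, the roots of $We^W=u$ are the branches $W_k(u)$ of the Lambert function [15]. They are analytic and satisfy

$$W_k+\operatorname{Log}W_k=\operatorname{Log}u+2\pi ik,\qquad k\in\mathbb Z.\tag{4.2}$$

We write $w=W_0(u)$ and define

$$E(u)=W_1(u)+W_{-1}(u)-W_0(u).\tag{4.3}$$

On the positive axis, $E$ is real, is smaller than $w$, and increases from $-\infty$ to $+\infty$ (appendix B). Hence there is a unique $u_*>z$ with $E(u_*)=p$. Put $R_*=u_*/z-1$.

**Statement IV.** *The limits $s_n=\lim S_n/L$ exist at every density. The equation $E(2pe^p)=p$ has a unique positive root $p_c$, and $\rho_c=p_c/(1+p_c)$ lies between $0.838$ and $0.840$.*

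*(a) If $\rho<\rho_c$, the series $\sum_ns_n$ converges geometrically to $s$.*

*(b) If $\rho\ge\rho_c$, then $R_*\le1$, with equality only at $\rho_c$, and the series diverges. As $n\to\infty$,*

$$s_n\sim(-1)^{n+1}KR_*^{-n},\qquad K=\frac{\rho\,p\,R_*(1+R_*)(1+w)}{uE'(u)\,|1+W_1|^2}\bigg|_{u=u_*}>0.\tag{4.4}$$

*Near close packing, $R_*\sim4\pi^2(1-\rho)^2$.*

*(c) At every density, and for every $q\ge0$ with $(1+2q)R_*>1$,*

$$s=\sum_{m\ge1}\frac1{(1+q)^m}\sum_{n=1}^m\binom{m-1}{n-1}q^{m-n}s_n,\tag{4.5}$$

*and the outer sum converges geometrically.*

We first compute the generating function and then locate its singularities.

The grand partition function of a segment of length $x$ and its Laplace transform are

$$Z(x;u)=\sum_{0\le k\le x}\frac{u^k(x-k)^k}{k!},\qquad\int_0^\infty dx\,e^{-\lambda x}Z(x;u)=\frac1{\lambda-ue^{-\lambda}},\tag{4.6}$$

with $Z=0$ for $x<0$. Let $\Omega$ be the union of the half-plane $\operatorname{Re}u>0$ and the disc $|u|<1/20$. The function $w$ is analytic in $\Omega$. Define $\epsilon(x;u)$ by

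$$Z(x;u)=\frac{e^{wx}}{1+w}\,[1+\epsilon(x;u)].$$

Appendix B proves three facts.

i) In the half-plane, $\operatorname{Im}W_k$ has the sign of $k$ and exceeds $\operatorname{Im}w$ in modulus, for $k\ne0$. The real part of $W_k$ decreases strictly to $-\infty$ as $k$ moves away from 0 in either direction.

ii) The function $\ell=\ln(1+\epsilon)$ is analytic in $u\in\Omega$, and is the principal logarithm for large $x$. In the disc, $\epsilon=O(e^{-x})$. On a compact subset of the half-plane, for every $\Gamma$ there is a $k_0$ such that, uniformly,

$$\epsilon=\sum_{0<|k|\le k_0}\frac{1+w}{1+W_k}\,e^{(W_k-w)x}+O(e^{-\Gamma x}).\tag{4.7}$$

iii) Let $\mathbb D(u_0)$ be the closed disc with diameter $[0,u_0]$. Then $\operatorname{Re}E(u)<E(u_0)$ for all $u\in\mathbb D(u_0)$ other than $0$ and $u_0$.

From now on $u=(1-t)z$. The retained rods leave $|\eta|+1$ gaps of total length $L-|\eta|$, and (3.4) factorizes:

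$$j_t(\eta)=\frac{(tz)^{|\eta|}}{Z(L;z)}\prod_{\text{gaps}}Z(x;u).$$

Inserting $\ln Z=wx-\ln(1+w)+\ell$, we find

$$\Sigma(t)=\ln Z(L;z)-t\langle N\rangle\ln z-w\,(L-t\langle N\rangle)+(t\langle N\rangle+1)\ln(1+w)-\Big\langle\sum_{\text{gaps}}\ell\Big\rangle_t.$$

A gap is bounded by zero, one or two retained rods, and the rods beyond these are unconstrained. With $*$ denoting convolution, the last average is therefore

$$\frac{Z(L;u)\ell(L;u)}{Z(L;z)}+\int_0^Ldx\,\frac{2tz\,Z(L-x-1;z)+t^2z^2(Z*Z)(L-x-2;z)}{Z(L;z)}\,Z(x;u)\,\ell(x;u).$$

These formulae extend analytically to a complex neighbourhood of $t=0$ that does not depend on $L$. By i) and ii), $e^{-px}Z(x;u)\ell(x;u)$ decays exponentially there, while $e^{-px}Z(x;z)$ is bounded and tends to $1/(1+p)$. Divided by $L$, the average thus converges uniformly to $t^2\rho p\int_0^\infty dx\,e^{-px}Z\ell$. It follows that every $s_n$ exists and that $\Sigma/L\to\sigma(t)=\sum_ns_nt^n$ near $t=0$.

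We split $(1+\epsilon)\ell$ into $\epsilon$ and a remainder, and integrate the first part with (4.6) for $t>0$. The result is

$$\sigma(t)=p-t\rho(1+\ln z)-(1-t\rho)w+t\rho\ln(1+w)+\frac{t^2\rho p}{1+w}\Big[\frac1{p-w}-J(u)\Big],\tag{4.8}$$

$$J(u)=\int_0^\infty dx\,e^{(w-p)x}\big[(1+\epsilon)\ln(1+\epsilon)-\epsilon\big].\tag{4.9}$$

As a check, $1+\epsilon(x;z)$ is the radial DF $g(1+x)$. The coefficient of $t^2$ in (4.8) is $-\rho^2-\rho^2J(z)=-\rho^2\int_0^\infty(g\ln g-g+1)\,dr$, in agreement with (2.3).

Apart from $J$, all terms in (4.8) are analytic for $u\in\Omega$, since the zero of $p-w$ at $t=0$ is cancelled by $t^2$. By ii), the integral (4.9) converges and is analytic in the small disc and near the segment $0<u\le z$. At $u=0$ we have $w=\epsilon=0$, so $\sigma(1)=s$.

To continue $J$ into the half-plane, note that for large $x$ the bracket in (4.9) equals $\sum_{m\ge2}(-\epsilon)^m/[m(m-1)]$. On any compact set we truncate this series at a sufficiently high order and insert (4.7). The integrand becomes a remainder $O(e^{-x})$ plus finitely many exponentials $e^{\lambda x}$ with analytic coefficients, where

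$$\lambda=w-p+\sum_{i=1}^m(W_{k_i}-w),\qquad m\ge2,\quad k_i\ne0.\tag{4.10}$$

Each exponential integrates to $-1/\lambda$. Hence $J$ is meromorphic in $\Omega$, and can have a pole only where some $\lambda$ vanishes.

There are two cases. If all the $k_i$ have the same sign, i) gives $\operatorname{Im}\lambda\neq0$. If both signs occur, i) gives $\operatorname{Re}\lambda\le\operatorname{Re}E(u)-p$, with equality only for $m=2$ and $\{k_1,k_2\}=\{1,-1\}$.

By iii), the only possible pole in $\mathbb D(u_*)$ is therefore $u_*$ itself. It comes from the single term

$$\frac{(1+w)^2}{(1+W_1)(1+W_{-1})}\cdot\frac1{p-E(u)}$$

of $J$, so it cannot be cancelled. It is simple because $E'(u_*)>0$. In terms of $t$, the singular part of $\sigma$ is $-K/(1+t/R_*)$.

The three parts of Statement IV now follow.

- If $R_*>1$, the disc $|t|\le1$ corresponds to $\mathbb D(2z)$, which contains no singularity. The Taylor series converges geometrically at $t=1$.
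- If $R_*\le1$, the disc $|t|\le R_*$ corresponds to a subset of $\mathbb D(u_*)$. Its only singularity is the simple pole at $t=-R_*$, which gives (4.4).
- The substitution $t=\tau/(1+q-q\tau)$ maps $|\tau|\le1$ onto $u\in\mathbb D\big(z+z/(1+2q)\big)$. This disc is free of singularities when $(1+2q)R_*>1$. Expanding $\sigma$ in $\tau$ and setting $\tau=1$ gives (4.5), which is Euler's summation method [16].

Lastly, $R_*-1$ has the sign of $p-E(2z)$. Appendix B shows that this quantity changes sign exactly once, locates $p_c$, and derives the behaviour of $R_*$ near close packing.

## 5. Conclusions

Viewing the MPCE as a Taylor series in the fraction of retained particles turns its validity into a question of analyticity. For dilute mixtures, including spheres and spherocylinders, the series converges with a controlled error, and the two ensembles give the same bulk terms.

For hard rods the series converges exactly when $\rho<\rho_c$. The obstruction is a pole at a negative fraction of retained particles, produced by the slowly damped oscillations of the pair correlations. For $\rho\ge\rho_c$ the RMPE remains well defined as $s-s_1-s_2$, but it is recovered from the higher-order terms only by resummation.

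The conditions of section 3 are only sufficient and correspond to densities far below freezing. Whether the series converges up to freezing in two or three dimensions remains open.

## Appendix A. Dilute mixtures in the canonical ensemble

We prove Statement III with a polymer expansion over particle labels, of the kind used for the canonical free energy in [17].

Let $\nu_i$ be the uniform distribution of particle $i$, so that $\int d\nu_i(y)\bar f(x,y)\le\delta/N$. Given all the other particles, the Boltzmann factor of particle $i$ has $\nu_i$-average at least $1-\delta\ge1/2$. Its conditional density relative to $\nu_i$ is therefore at most

$$2e^B\exp\Big[-\sum_{l\ne i}v_+(x_i,x_l)\Big].\tag{A.1}$$

By Möbius inversion,

$$\mathcal H(t)\equiv\sum_nT_nt^n=\sum_At^{|A|}(1-t)^{N-|A|}H(A).\tag{A.2}$$

Moreover $P_A=e^{-U(x_A)}\mathcal Z_A/\mathcal Z_\emptyset$, where

$$\mathcal Z_A=\int e^{-U(y)}\prod_{i\notin A}e_{x_A}(y_i)\,d\nu_i(y_i).$$

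The factors $\mathcal Z_\emptyset$ and $e^{-U(x_A)}$ contribute to (A.2) only at orders $t^0$ and $t^2$.

Expanding $e^{-U(y)}$ in Mayer graphs writes $\mathcal Z_A$ as a sum over families of disjoint label sets $X$ outside $A$. Their weights are

$$\zeta(X)=\int d\nu_X\,\varphi(y_X)\prod_{l\in A}e_{y_X}(x_l)\qquad(|X|\ge2),$$

$$\zeta(\{i\})=\int d\nu_i\,[e_{x_A}(y)-1]=\sum_{l\in A}\int d\nu_i\,\big(e^{-v(x_l,y)}-1\big)\prod_{l'\in A,\ l'<l}e^{-v(x_{l'},y)}.$$

The cluster expansion of $\ln\mathcal Z_A$ is a sum of products $\zeta(X_1)\cdots\zeta(X_m)$, with coefficients that depend only on which sets intersect. We use the Kotecký–Preiss theorem in the following form [18]. Suppose that $|\zeta|\le\bar\zeta$ and that $\sum_{X\ni i}\bar\zeta(X)e^{|X|}\le1$ for every $i$. Then the expansion converges, and its sum with absolute coefficients and weights $\bar\zeta$ is at most $\sum_X\bar\zeta(X)e^{|X|}\le N$.

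Take one product, and let $Y$ be its $k=\sum_r|X_r|$ integration variables. Fix the index $l$ in each one-particle weight, and call these labels marked. Under the sum over $A$ in (A.2), the labels contribute independently:

- A label in $\bigcup_rX_r$ gives a factor $1-t$. If it is also marked, the term vanishes.
- A marked label gives $t$ times its Mayer and Boltzmann factors.
- Any other label $l$ gives $1+t[e_{Y_l}(x_l)-1]$, for some $Y_l\subset Y$.

We take the norm of section 3 and extract the factor $\prod_{l,y}e^{v_-(x_l,y)}\le e^{Bk}$. Each one-particle weight then leaves at most $R\bar f(x_l,y)$, and each label of the third kind at most $1+R\sum_{y\in Y}\bar f(x_l,y)$.

Next we average over the particles of the third kind, one at a time, using (A.1). This gives at most $\exp(2Re^B\delta k)$. Finally we integrate over $Y$ with (3.5) and sum over the marked labels. The averaged product has norm at most $\prod_r\bar\zeta(X_r)$, where

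$$\bar\zeta(\{i\})=R\delta\,\frac\Theta e,\qquad\bar\zeta(X)=\Big(\frac\Theta e\Big)^{n}n^{n-2}\Big(\frac\delta N\Big)^{n-1}\quad(|X|=n\ge2).$$

These numbers also bound $|\zeta|$ for every allowed configuration. Using $n^{n-2}/(n-1)!\le e^{n-1}/2$ for $n\ge2$, together with $\Theta\ge(1+R)e$ and $3\Theta^2\delta\le1$, we get

$$\sum_{X\ni i}\bar\zeta(X)e^{|X|}\le R\Theta\delta+\frac\Theta2\,\frac{e\Theta\delta}{1-e\Theta\delta}\le\frac1{3e}+\frac e5<1.$$

The contribution of $\ln\mathcal Z_A$ to (A.2) thus has norm at most $N$. This proves part (a).

For part (b), the canonical state is the grand-canonical one conditioned on an event of probability $\Pi\ge V^{-r}$, with $r$ fixed. Consider an observable $F(\gamma)=\sum_{\xi\subset\gamma}\psi(\xi)$. Assume that $\psi$ is bounded and vanishes unless $\xi$ has bounded size and diameter, all uniformly in $V$.

By (3.5) and (3.9), the truncated DFs are uniformly integrable when one argument is held fixed. The Leonov–Shiryaev formula [19] expresses each cumulant of $F$ through connected products of these functions, so every grand-canonical cumulant is $O(V)$. The central moment of order $2m$ is then $O(V^m)$, and for $m>r$

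$$|\langle F\rangle_{\rm c}-\langle F\rangle_{\rm gc}|\le\big[O(V^m)/\Pi\big]^{1/(2m)}=o(V).\tag{A.3}$$

In particular, $N_a/V$ tends to the bulk density of species $a$, which is at most $z_ae^B$. For large $V$, (A.1) therefore bounds the canonical DFs by $(4e^{2B})^{|\xi|}z^\xi e^{-U_+(\xi)}$. We take the activities so small that part (a) applies with $R=1$ and that (3.2) holds with $R=4e^B$.

Fix $0<t<1$ and choose $\psi(\xi)=t^{|\xi|}\Delta\ln j_t^{\rm gc}(\xi)$. The term $\xi=\emptyset$ is a constant. By the estimates leading to (3.8), the other terms have a majorant independent of the box, whose integral per unit volume against the above DF bound is finite.

Discard those $\xi$ whose size, diameter or majorant exceeds a large cutoff. This changes $\langle F\rangle/V$ by an arbitrarily small amount in either ensemble, so (A.3) holds for this $\psi$ too. Hence the averages of $\ln j_t^{\rm gc}$ in the two thinned states differ by $o(V)$.

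The entropy of the thinned canonical state equals its average of $-\ln j_t^{\rm gc}$, minus its relative entropy with respect to $j_t^{\rm gc}$. Thinning cannot increase relative entropy, so the latter lies between $0$ and $-\ln\Pi=O(\ln V)$. Thus $\Sigma^{\rm c}(t)-\Sigma^{\rm gc}(t)=o(V)$.

On the other hand, section 2 and Stirling's formula give

$$\begin{aligned}\Sigma^{\rm c}(t)&=\mathcal H(t)-\sum_a\Big\langle\ln\frac{N_a!}{(N_a-m_a)!\,V^{m_a}}\Big\rangle_t-N(1-t)\ln(1-t)\\&=\mathcal H(t)+t\sum_aN_a\Big(1-\ln\frac{N_a}V\Big)+o(V).\end{aligned}$$

Therefore $\mathcal H(t)/V\to\sum_{n\ge2}s_nt^n$ for $0<t<1$. The functions $\mathcal H/V$ are uniformly bounded on $|t|\le1$, by (3.10) and because $T_1=0$ and $|T_2|\le N+|\langle U\rangle|=O(V)$. By Vitali's theorem their Taylor coefficients converge, which proves part (b).

## Appendix B. Properties of the hard-rod partition function

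**The roots.** Let $\theta=\arg u\in(-\pi/2,\pi/2)$ and $W_k=a_k+ib_k$. Equation (4.2) gives $b_k+\operatorname{Arg}W_k=\theta+2\pi k$, and the two terms on the left have the same sign. Hence $b_0$ and $\operatorname{Arg}w$ lie between $0$ and $\theta$. For $k\ne0$, $b_k$ has the sign of $k$, and

$$|\theta+2\pi k|-\pi<|b_k|<|\theta+2\pi k|.\tag{B.1}$$

So $|b_k|>\pi/2>|b_0|$, and $|b_k|$ increases with $|k|$ for either sign of $k$. Every root satisfies $(a^2+b^2)e^{2a}=|u|^2$. The left side increases with $|b|$, and also with $a$ when $|b|>1/2$. This proves i).

**Large segments and absence of zeros.** After $1/\lambda$ is subtracted, the transform (4.6) is $O(|\lambda|^{-2})$ in vertical strips. The inversion contour can thus be moved to the left, and each root crossed contributes $e^{W_kx}/(1+W_k)$. This gives (4.7), locally uniformly in $u$.

If $|u|<1/20$, then $|ue^{-\lambda}|<1/2$ for $\operatorname{Re}\lambda\ge-2$. By Rouché's theorem $w$ is the only root there, and $|w|<1/2$. Hence $\epsilon=O(e^{-x})$.

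We next show that $Z$ has no zeros in $\Omega$ (its zeros were studied in [20]). We have $Z'(x)=uZ(x-1)$. The ratio $r=Z'/Z$ therefore vanishes for $x<1$ and, up to the first zero of $Z$, obeys

$$r(x)=u\exp\Big(-\int_{x-1}^xr\Big),\qquad x\ge1.$$

If $|u|<1/e$, then $|r|$ can never reach 1, and $Z=\exp\int_0^xr$ cannot vanish.

If $0<\theta<\pi/2$, the argument of $r$ is $\chi(x)=\theta-\int_{x-1}^x\operatorname{Im}r$. As long as $0<\chi<\pi$, we have $\chi\le\theta$ and $\chi'\ge-|r|\chi$. So $\chi$ stays in $(0,\theta]$, whence $\operatorname{Re}r\ge0$ and $|Z|\ge1$. Negative $\theta$ follows by conjugation, and $\theta=0$ is obvious.

Thus $\ell=\int_0^xr-wx+\ln(1+w)$ is analytic in $\Omega$. On a connected compact set meeting the positive axis, $|\epsilon|<1/2$ for large $x$. There $\ell-\operatorname{Log}(1+\epsilon)$ is a continuous integer multiple of $2\pi i$ that vanishes for real $u$, so it is zero. This completes ii).

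**The maximum of $\operatorname{Re}E$.** Since $uW_k'=W_k/(1+W_k)$,

$$D\equiv uE'(u)=1+\frac1{1+w}-Q,\qquad Q=\frac1{1+W_1}+\frac1{1+W_{-1}}.\tag{B.2}$$

We shall use $\operatorname{Re}[1/(1+W_k)]\le1/(2|b_k|)$. On the positive axis, $W_{-1}=\overline{W_1}$ and $Q<1/\pi$. So $D>1-1/\pi$, and $E$ increases from $-\infty$ to $+\infty$. Also $E=2a_1-w<w$.

Every nonzero point of $\mathbb D(u_0)$ lies on a circle $u=u_1\cos\theta\,e^{i\theta}$ with $u_1\le u_0$. Along such a circle,

$$\frac d{d\theta}\operatorname{Re}E=-\frac{\operatorname{Im}(e^{i\theta}D)}{\cos\theta}.$$

By symmetry, iii) follows if this derivative is negative for $0<\theta<\pi/2$. As $0\le\arg(1+w)\le\theta$, we have $\operatorname{Im}[e^{i\theta}/(1+w)]\ge0$. It is therefore enough to prove

$$\operatorname{Im}(e^{i\theta}Q)<\sin\theta.\tag{B.3}$$

For $\theta\ge\pi/4$, (B.1) gives $|b_{\pm1}|>\pi\pm\theta$, and so $|Q|<2\pi/(\pi^2-\theta^2)$. This convex function is below $\sin\theta$ at both $\pi/4$ and $\pi/2$, since $32/(15\pi)<1/\sqrt2$ and $8/(3\pi)<1$. By concavity of the sine, it is below $\sin\theta$ in between.

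For $\theta\le\pi/4$, we have $|b_{\pm1}|>b\equiv3\pi/4$. Then $\operatorname{Re}Q\le1/b$, and

$$|uQ'(u)|\le\sum_{k=\pm1}\frac{|W_k|}{|1+W_k|^3}\le2(b^{-2}+b^{-3}).$$

Since $Q$ is real on the positive axis, integration at constant $|u|$ gives $|\operatorname{Im}Q|\le2\theta(b^{-2}+b^{-3})$. With $\theta\cos\theta\le\sin\theta$,

$$\operatorname{Im}(e^{i\theta}Q)\le(b^{-1}+2b^{-2}+2b^{-3})\sin\theta<0.94\sin\theta.$$

This proves (B.3), and hence iii).

**The threshold.** On the positive axis, $Q<2/(1+w)$. For $w<1$ this follows from $Q<1/\pi$. For $w\ge1$, the relation $|W_1|=we^{w-a_1}>w$ gives

$$|1+W_1|^2-(1+a_1)(1+w)>(w-1)(w-a_1)\ge0,$$

and the claim follows from $Q=2(1+a_1)/|1+W_1|^2$.

Evaluating $w$ and $Q$ at $u=2z$, where $w>p$, we obtain

$$\frac d{d\ln z}\,[E(2z)-p]=\frac1{1+w}+\frac1{1+p}-Q>0.$$

So $E(2z)-p$ has at most one zero. The following values, which can be checked by substitution in (4.2), show that it has one:

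| $p$ | $W_0(2z)$ | $W_1(2z)$ | $E(2z)-p$ |
|---|---|---|---|
| $5.20$ | $5.7863$ | $5.4915+5.4973\,i$ | $-0.003$ |
| $5.25$ | $5.8371$ | $5.5457+5.5018\,i$ | $+0.004$ |

Hence $5.20<p_c<5.25$ and $0.838<\rho_c<0.840$.

Finally, as $u\to+\infty$ we have $b_1\to2\pi$, and the identity $w^2e^{2(w-a_1)}=a_1^2+b_1^2$ gives $w-a_1\sim2\pi^2/w^2$. At $u_*$, therefore, $w-p=2(w-a_1)\sim4\pi^2/p^2$. Since $1+R_*=(w/p)e^{w-p}$, we conclude that $R_*\sim4\pi^2/p^2\sim4\pi^2(1-\rho)^2$.
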